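\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\size}[1]{\left \vert #1 \right \vert}
\newcommand{\norm}[1]{\left \Vert #1 \right \Vert}
\newcommand{\ceil}[1]{\left \lceil #1 \right \rceil}
\newcommand{\floor}[1]{\left \lfloor #1 \right \rfloor}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tg}{t}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Short proofs for the toppling numbers of complete and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the toppling game, Max and Min take turns adding chips to a graph $G$ until chip-firing no longer terminates. Max wants a long game and Min a short one, and the length under optimal play is the toppling number $\tg(G)$. Bonato, Kinnersley, and Pra{\l}at proved that $0.596400n^2<\tg(K_n)<0.637152n^2$ for large $n$, and that asymptotically almost surely $\tg(G(n,p))=(1+o(1))p\tg(K_n)$ when $pn\ge n^{2/\sqrt{\log n}}$.

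We give short proofs of both theorems. The first follows from a reformulation of the game on $K_n$ as a game on a cyclic sequence of integers. The second follows from a criterion for non-termination that is linear in the edge set, so that a union bound compares $G(n,p)$ with $K_n$. This argument needs only $pn\gg\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Chip-firing on general graphs was introduced by Bj\"orner, Lov\'asz, and Shor~\cite{BLS}. It is closely related to the sandpile model of statistical mechanics~\cite{BTW} and to the Riemann--Roch theory of graphs~\cite{BN}. This paper concerns a competitive version, proposed by Puleo and first studied by Cranston and West; see~\cite{BKP} for its history.

Let $H$ be a finite, simple, connected graph on a set $V$ of $n\ge2$ vertices. A {\em configuration} is a function $c$ giving the number of chips on each vertex. A vertex $v$ with at least $\deg(v)$ chips may {\em fire}, passing one chip along each incident edge. A configuration is {\em volatile} if it admits an infinite sequence of firings. Adding chips preserves volatility, and by the pigeonhole principle every configuration with at least $2\size{E(H)}$ chips is volatile. We use two basic facts from~\cite{BLS}: a volatile configuration stays volatile whatever firings are made, and every infinite firing sequence contains every vertex.

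In the {\em toppling game}, Max and Min start from the empty configuration and add one chip per turn, with Max moving first. A {\em round} is a turn of Max together with the next turn of Min. The game is over once the configuration is volatile. Max maximizes and Min minimizes the number of turns, and the value of the game is the {\em toppling number} $\tg(H)$. By the first fact above, firings made between turns have no effect on the game, so we make them only when it suits us. We sometimes let the players go on adding chips after the game is over.

Logarithms are natural, $x^+=\max\{x,0\}$, and $\norm{a}=\sum_{v\in V}\size{a(v)}$ for $a:V\to\R$. An event holds {\em asymptotically almost surely} ({\em a.a.s.}) if its probability tends to $1$ as $n\to\infty$.

\subsection{Main results}

We reprove both main theorems of Bonato, Kinnersley, and Pra{\l}at~\cite{BKP}, the second in a wider range.

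\begin{theorem}\label{main1}
If $n$ is large enough, then $0.596400n^2<\tg(K_n)<0.637152n^2$.
\end{theorem}

The strategies behind Theorem~\ref{main1} are those of~\cite{BKP}, and so are the resulting constants. In~\cite{BKP} each bound is obtained by comparing the real game with an ideal game, whose length is found by solving differential equations numerically. Here a change of coordinates removes firing from the game altogether. Each bound then comes from one recursive inequality, valid against every opponent, and the constants appear in closed form. The coordinates are akin to the circle map that Levine~\cite{Levine} associates with parallel chip-firing on $K_n$.

\begin{theorem}\label{main2}
If $pn/\log n\to\infty$ and $G\in G(n,p)$, then a.a.s.
$$\tg(G)=(1+o(1))p\tg(K_n).$$
\end{theorem}

In~\cite{BKP} this is proved for $pn\ge n^{2/\sqrt{\log n}}$, and it is noted there that the upper bound extends to $pn\gg\log n$. That proof passes through a fractional game and two restricted games. It then imitates firing sequences block by block, using the structure of breadth-first search in $G$ to limit how often a vertex fires. Kinnersley and Pra{\l}at~\cite{KP} reached the range $pn\gg\log n$ for the brushing game, where each vertex fires only once. For dense graphs, Kiss, Levine, and T\'othm\'er\'esz~\cite{KLT} compared parallel chip-firing on random and complete graphs by means of graphons.

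Our proof does not imitate firing sequences. Volatility is certified by a real function on the vertices (Lemma~\ref{certificate}). Bounded certificates behave alike on $G$ and $K_n$ by a union bound (Lemma~\ref{typical}), and a certificate can be made bounded at little cost (Lemma~\ref{truncation}). A single coupling then gives both inequalities. It keeps two ideas from~\cite{BKP}: firing overloaded vertices to keep piles small, and copying moves between games that run at different speeds. No result of~\cite{BKP} is used, and the two sections below can be read independently.

\section{Complete Graphs}\label{complete}

For a configuration $c$ of $K_n$ and $j\in\Z$, put
$$h_j=j-\sum_{v\in V}\floor{\frac{c(v)+j}{n}}.$$
Since $h_{j+n}=h_j$, we regard $(h_j)$ as a cyclic sequence with $n$ {\em terms}.

\begin{lemma}\label{cyclic}
The toppling game on $K_n$ is the following game. Initially $h_j=j$ for $0\le j<n$, and at all times $h_{j+1}\le h_j+1$ for all $j$. A move lowers by $1$ any one term $h_j$ with $h_{j+1}\le h_j$. The game is over when no term is positive.
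\end{lemma}

\begin{proof}
The difference $h_j+1-h_{j+1}$ counts the vertices $v$ with $c(v)\equiv-j-1\pmod n$. Adding a chip to such a vertex lowers $h_j$ by $1$ and changes no other term. This proves everything but the last sentence.

Suppose that $j-1$ firings have been made from $c$, with $x(v)$ of them at $v$. Then $v$ holds $c(v)+j-1-nx(v)\ge0$ chips. Hence $x(v)\le\floor{(c(v)+j)/n}$, and the inequality is strict exactly when $v$ can fire. Summing over $v$, we see that a $j$th firing is possible exactly when $h_j\le0$. So $c$ is volatile if and only if $h_j\le0$ for all $j\ge1$.
\end{proof}

In particular, the number of turns played so far is always $\binom n2-\sum h_j$, where the sum is over the $n$ terms. The next lemma compares a recursion with a smooth curve. Its implied constants do not depend on $n$ or $i$.

\begin{lemma}\label{tracking}
Fix a continuously differentiable function $\phi$ on $[0,s]$, and let $1\le N\le sn$. Suppose that $X_1\le n^2\phi(0)+O(n)$, and that for $1\le i<N$ we have $X_{i+1}-X_i\le O(n)$ and
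$$X_{i+1}-X_i\le n\phi'(i/n)+O(1)\quad\text{whenever}\quad X_i>n^2\phi(i/n).$$
Then $X_N\le n^2\phi(N/n)+o(n^2)$.
\end{lemma}

\begin{proof}
The excess $X_i-n^2\phi(i/n)$ is at most $O(n)$ at the start and grows by at most $O(n)$ in any step. As $\phi'$ is uniformly continuous, it grows by at most $o(n)$ in a step that begins with positive excess. Add up the steps since the excess was last nonpositive, or all the steps if it never was.
\end{proof}

Define $\alpha=0.0474784\ldots$ and $\beta=0.2784645\ldots$ by
$$\alpha+\log\alpha=-3\quad\text{and}\quad\beta+\log\beta=-1,$$
and put $\theta_0=\pi/4-\arctan\beta$ and $\sigma=e^{-\theta_0}\sqrt{(1+\beta^2)/2}$. Then
$$\frac{1+\sigma^2}{2}=0.5964009\ldots\quad\text{and}\quad\frac12+\frac{(1+\alpha)^2}{8}=0.6371513\ldots,$$
so Theorem~\ref{main1} is a consequence of Theorems~\ref{upper} and~\ref{lower} below.

\begin{theorem}\label{upper}
We have $\tg(K_n)\le\left(\frac12+\frac{(1+\alpha)^2}{8}+o(1)\right)n^2$.
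\end{theorem}

\begin{proof}
Min always lowers a largest term, which is a legal move. For $1\le i\le n$, consider the first time that Max is to move and all terms are at most $n-i$. At this time let $D_i=\sum(n-i-h_j)$, and let $q$ be the number of terms equal to $n-i$. Min removes this value within $q$ rounds, so
$$D_{i+1}-D_i\le2q-n.$$
If $q\ge1$, then $n-i-h_j$ is at most the distance from $j$ forward to the next term equal to $n-i$. In that case $D_i\le1+2+\dots+(n-q)\le(n-q+1)^2/2$.

Define $r:[0,1]\to(1/2,1]$ by $(2r-1)+\log(2r-1)=1-4s$, where $r=r(s)$. Then $r(0)=1$ and $r(1)=(1+\alpha)/2$, and $\phi=r^2/2$ satisfies $\phi'=1-2r$. If $D_i>n^2\phi(i/n)$, then $q\le n-nr(i/n)+1$ (trivially so when $q=0$), and hence $D_{i+1}-D_i\le n\phi'(i/n)+2$. Since $D_1=\binom n2$, Lemma~\ref{tracking} gives $D_n\le(\phi(1)+o(1))n^2$. When $D_n$ is measured, the game is over and $\binom n2+D_n$ turns have been played.
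\end{proof}

The lower bound uses a curve made of two arcs. For $0\le g\le k$, let
$$\psi(g,k)=\begin{cases}g^2&\text{if }2g\le k,\\ k^2/2-(k-g)^2&\text{if }2g\ge k.\end{cases}$$
This function is increasing in $g$ and homogeneous of degree $2$.

\begin{lemma}\label{curve}
There is a continuous function $\gamma$ on $[0,\sigma]$, with $0<\gamma(s)\le1-s$ for $s<\sigma$, such that $F(s)=\psi(\gamma(s),1-s)$ satisfies $F(0)=1/2$ and $F'=-2\gamma-s$.
\end{lemma}

\begin{proof}
As $z$ increases from $0$ to $(1-\beta)/2$, set
$$s=-z-\tfrac12\log(1-2z),\qquad\gamma=1-s-z.$$
Here $ds/dz=2z/(1-2z)$, and $s$ increases from $0$ to $\beta$. Thus $s+2z\le1$, that is, $2\gamma\ge1-s$. So $F=(1-s)^2/2-z^2$ and $F'=-(1-s)-(1-2z)=-2\gamma-s$.

Next, as $\theta$ decreases from $\theta_0$ to $0$, set
$$s=\sigma e^\theta(\cos\theta-\sin\theta),\qquad\gamma=\sigma e^\theta\sin\theta.$$
This arc starts at $(s,\gamma)=(\beta,(1-\beta)/2)$, where the first one ends. We have $ds/d\theta=-2\gamma$ and $d\gamma/d\theta=2\gamma+s$. Along the arc, $s$ increases to $\sigma$, while $2\gamma+s=\sigma e^\theta(\cos\theta+\sin\theta)$ decreases from $1$. So $F=\gamma^2$, and again $F'=-2\gamma-s$.
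\end{proof}

\begin{theorem}\label{lower}
We have $\tg(K_n)\ge\left(\frac{1+\sigma^2}{2}-o(1)\right)n^2$.
\end{theorem}

\begin{proof}
Max plays in stages, each made of whole rounds. At the start of stage $y$, where $1\le y<n$, the indices can be shifted so that
\begin{equation}\label{staircase}
h_j\le j\quad\text{for }1-y\le j\le0.
\end{equation}
This is true for $y=1$. Put $k=n-y$. Then $h_j\le j$ for all $j$ in $[1-y,k]$, and these indices list each term once. Let $g$ be the smaller of $h_k^+$ and the number of $j\in[1,k]$ with $h_j=j$. Max now follows one of two plans.
\begin{itemize}
\item If $g=h_k^+$, he lowers $h_k=h_{-y}$ until it is at most $-y$. These moves are legal because $h_{k+1}=h_{1-y}\le1-y$.
\item Otherwise, as long as $h_j=j$ for some $j\in[1-y,k]$, he lowers the term with the largest such $j$. This is legal because $h_{j+1}\le j$. In the end $h_j\le j-1$ for $1-y\le j\le1$.
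\end{itemize}
Min cannot undo this work, since terms never increase. Either plan establishes~\eqref{staircase} for $y+1$, after a shift of indices in the second case. In either plan Max makes at most $g$ moves on positive terms and at most $y$ other moves, and Min replies to each. So if $E_y$ denotes $\sum h_j^+$ at the start of stage $y$, then
\begin{equation}\label{drop}
E_y-E_{y+1}\le2g+y.
\end{equation}

We claim that $E_y\ge\psi(g,k)$, and may assume that $g\ge1$. As $j-h_j$ is nondecreasing, at the start of the stage we have $h_j=j$ for $1\le j\le g$, and $h_j\ge j-(k-g)$ for $1\le j\le k$. If $2g\le k$, then the first $g$ and last $g$ of $h_1,\ldots,h_k$ sum to at least $g(g+1)$. If $2g>k$, then all $k$ of them sum to at least $k(k+1)/2-(k-g)^2$. This proves the claim.

Fix $0<s<\sigma$ and let $N=\floor{sn}$. If $y<N$ and $E_y<n^2F(y/n)=\psi(n\gamma(y/n),k)$, then the claim gives $g<n\gamma(y/n)$, and~\eqref{drop} gives $E_y-E_{y+1}\le-nF'(y/n)$. Since $E_1=\binom n2$, Lemma~\ref{tracking} applies with $X_y=-E_y$ and $\phi=-F$. It shows that $E_N\ge(F(s)-o(1))n^2>0$, so the game is still in progress at the start of stage $N$. By~\eqref{staircase}, the terms sum to at most $-\binom N2$ when it ends. It therefore lasts at least $\binom n2+\binom N2$ turns. Now let $s\to\sigma$.
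\end{proof}

\section{Random Graphs}\label{random}

For a connected graph $H$ on $V$ and a function $f:V\to\R$, define
$$\nu_Hf(v)=\sum_{u\in N_H(v)}\floor{1+f(v)-f(u)}.$$
We drop the subscript when the graph is clear. Each edge contributes $1$ or $2$ to $\sum_v\nu f(v)$, because $\floor{1+t}+\floor{1-t}\in\{1,2\}$ for all real $t$.

The next lemma is the classical description of volatility by acyclic orientations~\cite{BLS,BN}; see also~\cite{KT}. We record the firing counts and the orientation as the integer and fractional parts of one function. Real vertex labels modulo $1$ play a similar role in~\cite{DMR}.

\begin{lemma}\label{certificate}
A configuration $c$ of $H$ is volatile if and only if $c\ge\nu f$ for some $f:V\to\frac1n\Z$.
\end{lemma}

\begin{proof}
Firing each vertex $v$ exactly $x(v)$ times turns $c$ into $c-Lx$, where $Lx(v)=\sum_{u\in N(v)}(x(v)-x(u))$. Since $x$ is integer-valued, $\nu(f-x)=\nu f-Lx$.

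If $c\ge\nu f$, then after any firings $c-Lx\ge\nu(f-x)$. At a vertex $v$ maximizing $f-x$ the right side is at least $\deg(v)$, so firing can always continue.

Conversely, if $c$ is volatile, fire until every vertex has fired. List the vertices as $v_1,\ldots,v_n$ in the order of their last firings, and put $\theta(v_i)=-i/n$. Then $\nu\theta(v_i)$ counts the neighbours of $v_i$ that come later in the list. Each of these has sent $v_i$ a chip since $v_i$ last fired. Hence $c-Lx\ge\nu\theta$, that is, $c\ge\nu(\theta+x)$.
\end{proof}

From now on $pn/\log n\to\infty$, and $G\in G(n,p)$ and $K_n$ have the same vertex set $V$. Put $d_G=pn$ and $d_{K_n}=n$. Fix an integer $k\ge7$, let $M=k^5$, and let $\mathcal F$ be the set of functions from $V$ to $\frac1n\Z\cap[0,M]$.

We need the following weighted Chernoff bound, a special case of Bernstein's inequality~\cite[Chapter~2]{BLM}. If $\xi_1,\ldots,\xi_N$ are independent indicator variables with mean $p$, if $\size{a_i}\le1$ for all $i$, and if $0<\eta\le1$, then
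\begin{equation}\label{chernoff}
\Pr\left[\,\Big|\sum_i a_i(\xi_i-p)\Big|\ge\eta pN\right]\le2\exp(-\eta^2pN/3).
\end{equation}

\begin{lemma}\label{typical}
A.a.s.\ the following hold, with $H$ denoting either $G$ or $K_n$.
\begin{itemize}
\item[(i)] $H$ is connected, and all its degrees lie between $d_H/2$ and $2d_H$.
\item[(ii)] Any two disjoint sets of at least $n/k^2$ vertices are joined by at least $d_Hn/(2k^4)$ edges of $H$.
\item[(iii)] $\norm{\nu_Gg/d_G-\nu_{K_n}g/d_{K_n}}\le n/k$ for every $g\in\mathcal F$.
\end{itemize}
\end{lemma}

\begin{proof}
For $K_n$, parts (i) and (ii) are clear. That $G$ is a.a.s.\ connected is classical~\cite[Chapter~7]{Bol}. By~\eqref{chernoff}, each of the $n$ degrees violates (i) with probability $e^{-\Omega(pn)}$, and each of the at most $4^n$ pairs of sets violates (ii) with probability $e^{-\Omega(pn^2)}$.

For (iii), fix $g\in\mathcal F$ and signs $\tau:V\to\{-1,1\}$. With $\xi_{uv}$ indicating that $uv\in E(G)$, we can write
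$$\sum_v\tau(v)\big(\nu_Gg(v)-p\,\nu_{K_n}g(v)\big)=\sum_{\{u,v\}}a_{uv}(\xi_{uv}-p),$$
where the $a_{uv}$ are constants with $\size{a_{uv}}\le2(M+1)$. By~\eqref{chernoff} with $\eta=1/(k(M+1))$, this exceeds $pn^2/k$ with probability $e^{-\Omega(pn^2)}$. There are only $2^n(Mn+1)^n=e^{O(n\log n)}$ choices of $\tau$ and $g$. So a.a.s.\ $\norm{\nu_Gg-p\,\nu_{K_n}g}\le pn^2/k$ for all $g\in\mathcal F$, which is (iii).
\end{proof}

A certificate $f$ from Lemma~\ref{certificate} need not lie in $\mathcal F$. If no pile of chips is too large, however, we can cut off its extreme values.

\begin{lemma}\label{truncation}
Let $H$ satisfy (i) and (ii) above, and write $d=d_H$. Let $c$ be a volatile configuration of $H$ with $\norm c\le3dn$ and $c(v)\le6kd$ for all $v$. Then some $g\in\mathcal F$ satisfies $\norm{(\nu g-c)^+}\le7dn/k$.
\end{lemma}

\begin{proof}
Take $f:V\to\frac1n\Z$ with $\nu f\le c$, and subtract a constant so that its $\ceil{n/k^2}$th smallest value is $0$. Let $A=\{v:f(v)\le0\}$ and $B=\{v:f(v)>M\}$. Every edge contributes a nonnegative amount to $\sum_{v\notin A}\nu f(v)$, and every edge between $A$ and $B$ contributes more than $M$. This sum is at most $3dn$, so there are at most $3dn/M<dn/(2k^4)$ edges between $A$ and $B$. Since $\size A\ge n/k^2$, property (ii) forces $\size B<n/k^2$.

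First let $\bar f=\min\{f,M\}$. Outside $B$ we have $\nu\bar f\ge\nu f$, and so $(\nu\bar f-c)^+\le\nu\bar f-\nu f$. On $B$ the function $\bar f$ is maximal, so $\nu\bar f\ge0$ and $(\nu\bar f-c)^+\le\nu\bar f\le\nu\bar f-\nu f+c$. Only edges meeting $B$ contribute to $\sum_v(\nu\bar f(v)-\nu f(v))$, and each contributes at most $1$. Therefore
$$\norm{(\nu\bar f-c)^+}\le\sum_{v\in B}\big(\deg(v)+c(v)\big)\le(2+6k)dn/k^2.$$

Now let $g=\max\{\bar f,0\}\in\mathcal F$. If $f(v)\ge0$, then $\nu g(v)\le\nu\bar f(v)$. At each of the fewer than $n/k^2$ other vertices, $g$ is minimal, so $\nu g(v)\le\deg(v)\le2d$. Hence $\norm{(\nu g-c)^+}\le(4+6k)dn/k^2\le7dn/k$.
\end{proof}

It remains to couple the two games so that the piles stay small and the two configurations stay close.

\begin{proof}[Proof of Theorem~\ref{main2}]
Assume the conclusions of Lemma~\ref{typical}, and take $n$ so large that $pn\ge k$. Let $H,H'$ be $G,K_n$ in either order, and write $d=d_H$ and $d'=d_{H'}$. We show that
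\begin{equation}\label{goal}
\tg(H')/d'\le\tg(H)/d+O(n/k),
\end{equation}
where implied constants in this proof are absolute. Using both orders gives $\size{\tg(G)-p\tg(K_n)}=O(pn^2/k)$. Since $\tg(K_n)\ge\binom n2$ and $k$ is arbitrary, the theorem follows.

We run one game on $H$ and one on $H'$. A chip has {\em weight} $1/d$ on $H$ and $1/d'$ on $H'$, so every chip weighs at most $1/k$. Max's chips are red and Min's are blue. Min on $H$ and Max on $H'$ play optimally; they are the {\em leaders} of their colours. The other two players are {\em followers}. Play obeys three rules.
\begin{enumerate}
\item Each round is played on the graph that currently carries less total weight, with ties broken arbitrarily.
\item After a leader moves, and as long as some vertex $v$ holds at least $(k+1)\deg(v)$ of that leader's chips, we fire $v$ using those chips only. No other firings are made.
\item A follower plays on a vertex where the follower's chips weigh no more than the leader's chips of the same colour weigh on the other graph.
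\end{enumerate}
We stop after the first round that leaves one of the games over, completing this round if necessary.

These rules can be followed. A vertex as in rule~3 exists by rule~1, since between rounds each colour has half the weight on each graph. By (i), an unfinished game carries weight less than $2n$, so neither graph ever carries more than $3n$. If the firing in rule~2 went on forever, then every vertex $v$ would fire and afterwards keep at least $k\deg(v)$ chips. The total weight would then be at least $kn/2>3n$, which is impossible.

Fix a colour. When we stop, let $a(v)$ and $b(v)$ be the weights of the leader's and the follower's chips on $v$. Rule~2 and (i) give $a(v)\le2(k+1)$. We claim that
\begin{equation}\label{follow}
b(v)\le(1+1/k)\,a(v)+1/k.
\end{equation}
This is clear if $b(v)=0$. Otherwise $b(v)\le a_0+1/k$, where $a_0$ was the leader's weight on $v$ when the follower last played there. If the leader has not fired $v$ since, then $a_0\le a(v)$. If the leader has, then the leader's pile on $v$ had fewer than $(k+1)\deg(v)$ chips at that time and has at least $k\deg(v)$ now. In both cases $a_0\le(1+1/k)a(v)$, proving~\eqref{follow}. By rule~1, $\norm a$ and $\norm b$ differ by at most $1/k$, so
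$$\norm{a-b}=\norm a-\norm b+2\norm{(b-a)^+}=O(n/k).$$

Add up the two colours. The final configurations $c$ of $H$ and $c'$ of $H'$ satisfy
$$\norm{c/d-c'/d'}=O(n/k),\qquad\norm c\le3dn,\qquad c(v)\le6kd\quad\text{for all }v.$$
Since Min plays optimally on $H$, we have $\norm c\le\tg(H)+1$, and hence $\norm{c'}/d'\le\tg(H)/d+O(n/k)$. Since Max plays optimally on $H'$, it is now enough to show that Min can finish that game within $O(d'n/k)$ more rounds.

If $c'$ is volatile, there is nothing to prove. Otherwise $c$ is volatile, and Lemma~\ref{truncation} provides $g\in\mathcal F$ for $c$. By (iii),
$$\norm{\left(\frac{\nu_{H'}g-c'}{d'}\right)^{+}}\le\norm{\frac{\nu_{H'}g}{d'}-\frac{\nu_Hg}{d}}+\norm{\left(\frac{\nu_Hg-c}{d}\right)^{+}}+\norm{\frac cd-\frac{c'}{d'}}=O(n/k).$$
So in $O(d'n/k)$ rounds Min can add $(\nu_{H'}g-c')^+(v)$ chips to each vertex $v$ of $H'$. Whatever Max does meanwhile, the result is volatile by Lemma~\ref{certificate}. This proves~\eqref{goal}.
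\end{proof}

The hypothesis $pn\gg\log n$ was used only for the connectivity and degrees of $G$ and for the union bound over $\mathcal F$. It cannot be relaxed to $pn\ge(1-\varepsilon)\log n$, since $G$ may then have isolated vertices, which end the game at once. We have not addressed the question from~\cite{BKP} about the giant component of sparser random graphs, nor narrowed the gap in Theorem~\ref{main1}.

\end{document}
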